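\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Finite index for random quadratic sequences]{Random quadratic sequences: Primitive divisors and finite index over $\Q$}
\author{Claude}
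\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a sufficiently large finite set of polynomials $x^2+c$ with $c\in\Z$. We prove unconditionally that the arboreal representation over $\Q$ of a uniformly random sequence from $S$ almost surely has finite index, unless some critical orbit repeats a value. If the constants are drawn from $\{1,\dots,N\}$, then the representation is surjective with probability $1-O(N^{-1/200})$.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a finite set of polynomials $x^2+c$ with $c\in\Z$, and let $\nu$ be a probability measure giving positive mass to each element of $S$. Choosing elements independently according to $\nu$ produces a random sequence $\gamma=(\theta_1,\theta_2,\dots)$, with right iterates
\[\gamma_n:=\theta_1\circ\theta_2\circ\dots\circ\theta_n\quad\text{for $n\geq1$},\qquad\gamma_0(x):=x.\]
Call an integer $t$ \emph{noncritical} for $\gamma$ if $t\neq\gamma_n(0)$ for all $n\geq1$. In that case the roots of the polynomials $\gamma_n(x)-t$ form a complete binary rooted tree $T_\gamma(t)$, and their splitting fields form a tower $\Q=K_0\subseteq K_1\subseteq K_2\subseteq\cdots$. The Galois group of this tower is a closed subgroup
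\[G_\gamma(t)\leq\Aut(T_\gamma(t)),\]
the image of the \emph{arboreal representation}. The extension $K_n/K_{n-1}$ has degree at most $2^{2^{n-1}}$ and is called \emph{maximal} when equality holds. The index of $G_\gamma(t)$ is finite exactly when all but finitely many of these extensions are maximal.

Hindes \cite[Question 6.1]{Hindes} asked for conditions on $S$ under which $G_\gamma(0)$ has finite index with positive probability. He gave examples over the function field $\Q(t)$, and over $\Q$ he proved irreducibility of all the $\gamma_n$ with positive probability for suitable $S$ \cite[Theorems 6.5 and 6.9]{Hindes}. Doyle, Healey, Hindes and Jones \cite{DHHJ} extended the function field results, and Hindes, Jacobs and Ye \cite{HJY} extended the irreducibility results. Over number fields, however, we know of no set with at least two elements for which finite index has been shown to have positive probability. Even the existence of infinitely many maximal levels is left as a conjecture in \cite{DHHJ}.

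\begin{remark} When $S$ is a single polynomial, this is the finite index problem of \cite{JonesSurvey}, a dynamical analog of Serre's open image theorem. There one has results that assume the $abc$ conjecture \cite{GNT}, and unconditional results for special families \cite{HJLMS,Jones,Stoll,Stoll2}. The arguments exploit divisibility relations among the terms of the critical orbit, and these relations are lost when the sequence $\gamma$ is not constant.
\end{remark}

In this paper we answer Hindes' question over $\Q$ for all sets $S$ as above, provided that
\[\|\nu\|:=\max_{\phi\in S}\nu(\phi)\]
is smaller than an absolute constant. For the uniform measure, this only asks that $S$ have enough elements. The answer is governed by the following property.

\begin{definition} The set $S$ is \emph{collision free} if, for every sequence $\gamma$ of elements of $S$, the integers $\gamma_0(0),\gamma_1(0),\gamma_2(0),\dots$ are pairwise distinct.
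\end{definition}

For such a set, $t=0$ is noncritical for every sequence. Our main result says that collisions are the only obstruction to finite index.

\begin{theorem}\label{thm:main} There is an absolute constant $N_0$ with the following property. If $\|\nu\|\leq1/N_0$, then for almost every $\gamma$ the statements below hold for all integers $t$ that are noncritical for $\gamma$.
\begin{enumerate}
\item[\textup{(1)}] For all sufficiently large $n$, the extension $K_n/K_{n-1}$ is maximal if and only if $\gamma_n(0)\notin\{\gamma_1(0),\dots,\gamma_{n-1}(0)\}$. Infinitely many $n$ satisfy this condition.
\item[\textup{(2)}] If $S$ is collision free, then $[\Aut(T_\gamma(t)):G_\gamma(t)]<\infty$.
\item[\textup{(3)}] If $S$ is not collision free, then $[\Aut(T_\gamma(t)):G_\gamma(t)]=\infty$.
\end{enumerate}
\end{theorem}

\begin{example}\label{eg:collision} If every constant $c$ is positive, then $\gamma_n(0)$ increases strictly with $n$, so $S$ is collision free. Thus any $N_0$ or more positive integers, with the uniform measure, give finite index almost surely. On the other hand, suppose that $S$ contains $\phi=x^2-8$ and $\psi=x^2+4$. Then $\phi\circ\phi(0)=56=\phi\circ\phi\circ\psi(0)$, so $S$ is not collision free. The proof of statement (3) does not use the bound on $\|\nu\|$, so $\{\phi,\psi\}$ is obstructed. This set is not among the obstructed sets found in \cite[Theorem 1.1]{DHHJ}.
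\end{example}

The estimates behind Theorem \ref{thm:main} depend very weakly on the size of the coefficients. This allows us to control all levels of the tower at once.

\begin{theorem}\label{thm:surjective} Let $\nu$ be the uniform measure on $S=\{x^2+1,x^2+2,\dots,x^2+N\}$. Then $G_\gamma(0)=\Aut(T_\gamma(0))$ with probability $1-O(N^{-1/200})$.
\end{theorem}

If the level $n$ is fixed and the range of the coefficients grows, then statements of this type follow from Hilbert's irreducibility theorem; see Ferraguti \cite[\S5]{Ferraguti}. In Theorem \ref{thm:surjective}, a single finite range serves for infinitely many levels. The same distinction appears for polynomials with independent bounded coefficients and growing degree \cite{BK,BBK,BV}.

We record two consequences of Theorem \ref{thm:main}. The first is \cite[Conjecture 1.2]{DHHJ} in the case of integral coefficients and $\|\nu\|\leq1/N_0$. For the second, compare \cite{Jones} and \cite[Theorem 1.5]{DHHJ}.

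\begin{corollary}\label{cor:applications} Suppose that $\|\nu\|\leq1/N_0$.
\begin{enumerate}
\item[\textup{(1)}] Let $t=0$. If $S$ contains two irreducible polynomials, then with positive probability every $\gamma_n$ is irreducible over $\Q$ and $K_n/K_{n-1}$ is maximal infinitely often.
\item[\textup{(2)}] If $S$ is collision free, then for almost every $\gamma$ and every $a\in\Z$, the primes dividing some nonzero term of $(\gamma_n(a))_{n\geq0}$ have natural density zero.
\end{enumerate}
\end{corollary}

The arithmetic input is a Zsigmondy theorem for right orbits, of the kind required by the finite index test in \cite[Theorem 6.8]{Hindes}.

\begin{theorem}\label{thm:primitive} Suppose that $\|\nu\|\leq1/N_0$. For almost every $\gamma$, every noncritical integer $t$, and all sufficiently large $n$ with $\gamma_n(0)\notin\{\gamma_1(0),\dots,\gamma_{n-1}(0)\}$, there is an odd prime $p$ such that $v_p(\gamma_n(0)-t)$ is odd and $p\nmid\gamma_m(0)-t$ for all $1\leq m<n$.
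\end{theorem}

Most of our work goes into the next statement, which confines the non-primitive divisors to a small set that does not depend on the sequence.

\begin{theorem}\label{thm:gcd} There is an absolute constant $C_0$ with the following property. Suppose that $\|\nu\|\leq1/N_0$. Let $t\in\Z$, and let $R\geq3$ be an integer bounding $|t|$ and $|c|$ for all $x^2+c\in S$. Then for every $n\geq C_0\log\log R$ there is a set $\cE_n$ of at most $2^{3n/4}$ primes such that, with probability at least $1-2^{-n/20}$, all prime factors of
\[\gcd\big(\gamma_m(0)-t,\;\gamma_n(0)-t\big)\]
lie in $\cE_n$ for every $1\leq m<n$ with $\gamma_m(0)\notin\{t,\gamma_n(0)\}$.
\end{theorem}

The reason that randomness helps is that a nonzero term $\gamma_n(0)-t$ has only $O(2^n)$ prime factors, while there are far more than $2^n$ choices for $\gamma_n$. In Section \ref{sec:complex} we show that a random composition is very unlikely to satisfy a prescribed algebraic condition over $\CC$. In Section \ref{sec:modp} we transfer this to all but a few primes. The transfer averages over primes, as in Gallagher's larger sieve \cite{Gallagher} and in work on orbits modulo primes \cite{AG,HS}, and it includes a flattening step in the spirit of \cite{BourgainGamburd}. In Section \ref{sec:gcd} we use the fact that a common divisor imposes two congruences. The gain comes from passing a plane curve of degree about $M^{1/2}$ through $M$ points. That device was used for gcd bounds by Garc\'ia-Fritz and Pasten \cite{GFP}; see also Matsuzawa \cite{Matsuzawa}. In Section \ref{sec:primitive}, Runge's method shows that the square-free part of $\gamma_n(0)-t$ is rarely supported on $\cE_n$. The Galois theory is in Section \ref{sec:Galois}.

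\begin{remark} The constant $N_0$ is effective but very large, and we have not tried to optimize it. Our method does not prove finite index for small sets $S$, and in particular it says nothing about iterating one polynomial.
\end{remark}

\section{Notation and tools from Diophantine geometry}\label{sec:notation}
A \emph{word} of length $k$ is a composition of $k$ elements of $S$. Its \emph{letters} are the constant terms of these $k$ elements. In a \emph{random word} the elements are independent with law $\nu$. Words act on the plane by $g(z_1,z_2)=(g(z_1),g(z_2))$. A \emph{curve} is the zero set in $\CC^2$ of a nonconstant polynomial. We also use the following notation.
\begin{align*}
\Pr,\ \E\;\;\;&\text{probability and expected value.}\\
c_i\;\;\;&\text{the constant term of $\theta_i$.}\\
\gamma_{i,n}\;\;\;&\text{the word $\theta_{i+1}\circ\dots\circ\theta_n$, which is the identity if $i=n$.}\\
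\Delta\;\;\;&\text{the diagonal $\{z_1=z_2\}$ in $\CC^2$.}\\
R\;\;\;&\text{an integer, at least $3$, bounding $|t|$ and the absolute values of all letters.}
\end{align*}
If $|z|>R$, then $|z^2+c|>|z|$ for every letter $c$. Hence, for a word $g$ of length $k$, the complex roots of $g$ and of $g-t$ lie in the disk $|z|\leq R$. It follows that
\begin{equation}\label{eq:size}
\text{the coefficients of $g$ and of $g-t$ have absolute value at most $(1+R)^{2^k}$.}
\end{equation}

We need three Diophantine tools. The first is a special case of the arithmetic Nullstellensatz of Krick, Pardo and Sombra \cite[Theorem 1]{KPS}. Implied constants in this section are absolute.

\begin{theorem}[Arithmetic Nullstellensatz]\label{thm:null} Let $d,H\geq1$. Suppose that at most three polynomials in $\Z[x,y]$, of degree at most $d$ and with coefficients bounded by $e^H$, have no common zero in $\CC^2$. Then the ideal they generate contains a positive integer $a$ with $\log a=O(d^2(H+d))$. In particular, they have a common zero modulo $p$ for only $O(d^2(H+d))$ primes $p$.
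\end{theorem}

For the second, see \cite[Lemma 2.9.1]{BombieriGubler}.

\begin{lemma}[Siegel's Lemma]\label{lem:siegel} A system of at most $k/2$ homogeneous linear equations in $k$ unknowns, with integer coefficients bounded by $B\geq1$, has a nonzero integer solution with entries bounded by $kB$.
\end{lemma}

The third is the simplest case of Runge's method \cite{Runge}. We include the proof because the dependence on the degree is important.

\begin{lemma}\label{lem:runge} Let $Q\in\Z[x]$ be monic and separable of degree $2d\geq2$, with all roots in the disk $|z|\leq R$. If $\xi\in\Z$ and $Q(\xi)$ is a square, then $|\xi|\leq R^{O(d)}$.
\end{lemma}
\begin{proof} Write $Q(x)=x^{2d}P(1/x)$ and $\sqrt{P(u)}=\sum_{j\geq0}\beta_ju^j$ with $\beta_0=1$. Since $\sqrt{1+4u}\in\Z[[u]]$, we have $4^j\beta_j\in\Z$. Cauchy's estimate on the circle $|u|=1/(2R)$ gives $|\beta_j|\leq(3/2)^d(2R)^j$. Put $B(x)=\sum_{j\leq d}\beta_jx^{d-j}$, so that $4^dB\in\Z[x]$.

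We may assume that $|\xi|\geq4R$. Then $y=\xi^d\sqrt{P(1/\xi)}$ satisfies $y^2=Q(\xi)$, so $y\in\Z$, and
\[|y-B(\xi)|\leq2(3/2)^d(2R)^{d+1}/|\xi|.\]
If $y\neq B(\xi)$, then the left side is at least $4^{-d}$, which bounds $|\xi|$. Otherwise $\xi$ is a root of the nonzero integer polynomial $16^d(Q-B^2)$, whose coefficients are at most $R^{O(d)}$ in absolute value.
\end{proof}

\section{Random words over $\CC$: points and curves}\label{sec:complex}
The goal of this section is the following proposition. Its essential feature is that the rate $\lambda$ can be made arbitrarily large by a condition on $\|\nu\|$ alone.

\begin{proposition}\label{prop:complex} For every $\lambda\geq2$ there are constants $N(\lambda)$ and $\ell(\lambda)$ such that the following statements hold whenever $\|\nu\|\leq1/N(\lambda)$ and $g$ is a random word of length $\ell\geq\ell(\lambda)$.
\begin{enumerate}
\item[\textup{(1)}] If $x,y\in\CC$, then $\Pr(g(x)=y)\leq\lambda^{-\ell}$.
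\item[\textup{(2)}] If $W$ is an irreducible curve and $Z$ is a curve not containing $\Delta$, then
\[\Pr(g(W)\subseteq Z)\leq(\deg W+\deg Z)\,\lambda^{-\ell}.\]
\item[\textup{(3)}] If $z\in\CC^2$ and $Z$ is a curve not containing $\Delta$, then $\Pr(g(z)\in Z)\leq(\deg Z)\,\lambda^{-\ell}$.
\item[\textup{(4)}] If $z\in\CC^2\setminus\Delta$ and $Z$ is any curve, then $\Pr(z\in g(Z))\leq(\deg Z)\,\lambda^{-\ell}$.
\end{enumerate}
\end{proposition}

\begin{proof}[(Proof of statement (1))] We show that a positive proportion of the letters of a typical solution can be recovered from the other letters and a small amount of extra data. Suppose that $\|\nu\|\leq1/N$. Let $b_1,\dots,b_\ell$ be the letters of $g$, starting with the innermost, and put $x_0=x$ and $x_j=x_{j-1}^2+b_j$.

Fix a large integer $q$, let $\ell\geq q$, and form $r=\lfloor\ell/q\rfloor\geq\ell/(2q)$ disjoint blocks of $q$ consecutive indices. An index $j$ in a block $\{s+1,\dots,s+q\}$ is a \emph{pivot} if $|b_j|\geq16$ and at least six indices $i$ with $s+2\leq i<j$ satisfy $|b_i|\geq|b_j|$. For a pivot $j$, put
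\[L_j=\prod_{i=s+1}^{j-1}\max\{1,|x_i|\}.\]
We have $|b_i|\leq2\max\{1,|x_i|\}\max\{1,|x_{i-1}|\}^2$. Multiplying over the six indices gives $|b_j|^6\leq2^6L_j^3$, and therefore
\begin{equation}\label{eq:pivot}
L_j\geq|b_j|^2/4\geq4|b_j|.
\end{equation}

Next we bound the probability that a block has no pivot. Some letter in it has absolute value less than $16$ with probability at most $31q/N$. If this does not happen and there is no pivot, then for every $i$, the $i$th of the numbers $|b_{s+2}|,\dots,|b_{s+q}|$ is among the six largest of the first $i$, however ties are broken. When ties are broken at random, the successive relative ranks are independent and uniform. So a block has no pivot with probability at most
\[\beta:=\frac{31q}{N}+\frac{6^{q-1}}{(q-1)!}.\]
Choose $q$, and then $N$, so that $4\beta\leq(2\lambda)^{-4q}$ and $N\geq(24\lambda)^{4q}$. Let $J$ consist of the first pivot of each block that has one. The blocks are independent, so
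\begin{equation}\label{eq:fewpivots}
\Pr(|J|\leq r/2)\leq2^r\beta^{r/2}\leq(2\lambda)^{-\ell}.
\end{equation}

Partition $\CC$ into six sectors of angle $\pi/3$ with vertex $0$. If $u,u'$ lie in the same sector, then $|u+u'|\geq\max\{|u|,|u'|\}\geq|u-u'|$. We claim that a word with $g(x)=y$ is determined by the set $J$, the letters $b_j$ with $j\notin J$, and the sectors containing $x_0,\dots,x_{\ell-1}$.

Suppose that a second word, whose data we mark with primes, shares this information. Put $\delta_j=|x_j-x_j'|$. If $j_0\in J$ is the first index where the letters differ, then $\delta_{j_0}\geq1$. We show by induction that $\delta_j\geq1$ for all $j\geq j_0$. Whenever $i<\ell$ and $\delta_i\geq1$, the sector inequalities give
\begin{equation}\label{eq:expand}
|x_i^2-x_i'^2|\geq\delta_i\max\{1,|x_i|,|x_i'|\}.
\end{equation}
This handles the inductive step for $j\notin J$. If $j\in J$ and $j>j_0$, then $j$ lies in a later block than $j_0$, and the earlier letters in its block agree. Applying \eqref{eq:expand} along this block and then using \eqref{eq:pivot} for both words, we get
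\[\delta_j\geq\max\{L_j,L_j'\}-|b_j|-|b_j'|\geq\tfrac12\max\{L_j,L_j'\}\geq1.\]
Hence $\delta_\ell\geq1$. This contradicts $x_\ell=y=x_\ell'$ and proves the claim.

There are at most $12^\ell$ choices for $J$ and the sectors. For each choice, summing over the letters outside $J$ shows that the corresponding solutions have total probability at most $N^{-|J|}$. Together with \eqref{eq:fewpivots}, this yields
\[\Pr(g(x)=y)\leq(2\lambda)^{-\ell}+12^\ell N^{-r/2}\leq2(2\lambda)^{-\ell}\leq\lambda^{-\ell}.\qedhere\]
\end{proof}

To pass from points to curves, we follow the intersection of a curve with the diagonal. The next lemma shows that this intersection is rarely empty.

\begin{lemma}\label{lem:diagonal} Let $W$ be an irreducible curve and let $g$ be a random word of length $k\geq3$. Then $\Pr(g(W)\cap\Delta=\emptyset)\leq(\deg W)\,\|\nu\|^{k-2}$.
\end{lemma}
\begin{proof} Let $x_0,y_0$ be the coordinate functions on $W$. With the letters numbered from the inside, put $x_j=x_{j-1}^2+b_j$ and $y_j=y_{j-1}^2+b_j$, and let $r=k-1$. A place of $\CC(W)$ is \emph{at infinity} if $x_0$ or $y_0$ has a pole there. There are between $1$ and $\deg W$ such places.

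If $g(W)$ misses $\Delta$, then $x_r+y_r$ has no zero on $W$. It is therefore constant or vanishes at a place at infinity. In both cases it is regular at some place $v$ at infinity. It suffices to show that $v$ then determines $b_1,\dots,b_{r-1}$.

Regularity at $v$ forces $x_0$ and $y_0$ to have poles of the same order there. Suppose that two words with this property first differ at an index $i<r$, and put $\varepsilon=b_i'-b_i\neq0$. Let $o$ denote any function vanishing at $v$ to higher order than $1/x_i$. Induction on $j\geq i$ gives
\[\frac{x_j'}{x_j}=1+\frac{2^{j-i}\varepsilon}{x_i}+o\qquad\text{and}\qquad\frac{y_j'}{y_j}=1+\frac{2^{j-i}\varepsilon}{y_i}+o.\]
Since $r>i$, regularity of $x_r+y_r$ and $x_r'+y_r'$ gives $x_r/y_r=-1+o$ and $x_r'/y_r'=-1+o$. Comparing with the displayed formulas for $j=r$, we find that $1/x_i-1/y_i=o$. Thus $x_i/y_i$ takes the value $1$ at $v$, and then so does $x_r/y_r$. This is a contradiction.
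\end{proof}

\begin{proof}[(Proof of statements (2)--(4) of Proposition \ref{prop:complex})] Write $g=g_1\circ g_2$, where both words have length at least $\ell/3$. When proving each statement, we may assume that the preceding ones hold for $g_1$ and $g_2$ with $\sigma=\Lambda^{-\ell}$ in place of $\lambda^{-\ell}$, where $\Lambda$ is as large as we like in terms of $\lambda$. Put $e=\deg Z$ and $E=2^\ell e$.

For (2), condition on $g_2$. If $g_2(W)$ contains a point $(\xi,\xi)$ and $g(W)\subseteq Z$, then $g_1$ sends $(\xi,\xi)$ to one of the at most $e$ points of $Z\cap\Delta$. By (1) and Lemma \ref{lem:diagonal}, the probability in (2) is at most $e\sigma+(\deg W)\|\nu\|^{\ell/3-2}$, which suffices.

For (3), let $Y=g_1^{-1}(Z)$, a curve of degree at most $E$, and let $Y'$ be an independent copy of $Y$. By the Cauchy--Schwarz inequality,
\[\Pr(g(z)\in Z)^2\leq\Pr(g_2(z)\in Y\cap Y').\]
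Applying (2) to each component of $Y$, we see that $Y$ and $Y'$ share a component with probability at most $2E^2\sigma$. Otherwise they meet in at most $E^2$ points, and $g_2(z)$ is one of these with probability at most $E^2\sigma$. Hence $\Pr(g(z)\in Z)\leq2E\sigma^{1/2}$, which suffices.

For (4), we may assume that $Z$ is irreducible. Then $Y=g_2(Z)$ is an irreducible curve of degree at most $E$. Let $Y'$ be an independent copy, and let $V=g_1^{-1}(z)$. This set has at most $4^\ell$ points, none of them on $\Delta$, and it contains any given point with probability at most $\sigma$. By Cauchy--Schwarz,
\[\Pr(z\in g(Z))^2\leq\big(\E|V\cap Y|\big)^2\leq4^\ell\,\E|V\cap Y\cap Y'|.\]
The case $Y=\Delta$ contributes nothing to the last expectation. The case $Y=Y'\neq\Delta$ contributes at most $4^\ell\cdot2E\sigma$, by (2). The case $Y\neq Y'$ contributes at most $E^2\sigma$, by B\'ezout's theorem. Hence $\Pr(z\in g(Z))\leq2\cdot4^\ell E\sigma^{1/2}$, which again suffices.
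\end{proof}

\section{Random words modulo $p$: counting exceptional primes}\label{sec:modp}
We now fix the parameters for Sections \ref{sec:modp}--\ref{sec:primitive}. Let $A\geq100$ be an absolute constant, to be specified in a moment, and put
\[\lambda=2^{100A},\qquad N_0=\max\{N(\lambda),2\lambda^2\}.\]
Assume that $\|\nu\|\leq1/N_0$. Given $n\geq C_0\log\log R$, put
\[\ell=\lfloor n/A\rfloor,\qquad D=2^\ell,\qquad\rho=\lambda^{-\ell}.\]
We take $C_0$ large enough, in terms of $A$, that
\begin{equation}\label{eq:parameters}
\ell\geq\ell(\lambda),\qquad D\geq\max\{n,\lambda,\log R\},\qquad\rho\leq2^{-50n}.
\end{equation}
In particular, Proposition \ref{prop:complex} holds for words of length $\ell$ with the factor $\rho$.

We write $X\lesssim Y$ if $X\leq D^CY$ for an absolute constant $C$ \emph{that does not depend on $A$}. By \eqref{eq:parameters}, this notation absorbs factors of $n$, $\lambda$ and $\log R$. By \eqref{eq:size}, it also absorbs the degree and the logarithm of the largest coefficient of any word of length at most $5\ell$. We use the notation finitely many times, and $D^C\leq2^{Cn/A}$. So we can and do choose $A$ so that every implied factor is at most $2^{n/200}$.

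For a prime $p$, define
\[s_p=\max_{x,y\in\F_p}\Pr(g(x)=y),\qquad\text{where $g$ is a random word of length $4\ell$.}\]
The bound $\Pr(g(x)=y)\leq s_p$ also holds for longer random words, as one sees by conditioning on all but the outermost $4\ell$ letters. We do not bound $s_p$ for any individual prime, but we show that it is rarely large.

\begin{proposition}\label{prop:sieve} If $\eta\geq2^{-10n}$, then $\#\{p:s_p\geq\eta\}\lesssim\eta^{-4/3}$.
\end{proposition}
\begin{proof} First discard the primes $p$ for which a random letter lies in some residue class modulo $p$ with probability greater than $1/\lambda$. For such a prime, two independent letters are distinct and congruent with probability at least $\lambda^{-2}-\|\nu\|\geq\lambda^{-2}/2$. A nonzero difference of letters has at most $\log_2(2R)$ prime factors. So we have discarded at most $2\lambda^2\log_2(2R)\lesssim1$ primes, among them $p=2$.

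Let $p$ be one of the remaining primes. In a word of length $\ell$, the coefficient of $x^{D-2}$ is $D/2$ times the innermost letter. It follows by induction that the reduction of a word modulo $p$ determines the reductions of its letters. Hence a random word of length $\ell$ is congruent to a given polynomial with probability at most $\rho$.

Let $\Pi$ be the matrix indexed by $\F_p$ with entries $\Pi(x,y)=\Pr(g(x)=y)$, where $g$ has length $\ell$. Its row sums are $1$, its column sums are at most $D$, and $s_p$ is the largest entry of $\Pi^4$. Put $\tau=2^{-20n}$. Let $U$ be obtained from $\Pi$ by replacing with zero each entry that is at most $\tau$, and put
\[w_p=\sum_{x,y\in\F_p}U(x,y)^3.\]
We claim that, with the sum taken over the remaining primes,
\begin{equation}\label{eq:cubes}
\sum_pw_p\lesssim1.
\end{equation}

Call a triple $(g_1,g_2,g_3)$ of words of length $\ell$ \emph{good for $p$} if $g_1\not\equiv g_2\pmod p$ and the equations $g_1(x)=g_2(x)=g_3(x)$ have no complex solution. Suppose that $\Pi(x,y)>\tau$. The triples in which all three words send $x$ to $y$ have probability $\Pi(x,y)^3$. Among them, those with $g_1\equiv g_2$ have probability at most $\rho\,\Pi(x,y)^2$. If $g_1\not\equiv g_2$, then $g_1-g_2$ has at most $D$ complex roots, so by Proposition \ref{prop:complex}(1) the other triples that are not good have probability at most $D\rho\,\Pi(x,y)^2$. Since $(D+1)\rho\leq\tau/2$, good triples account for at least half of $\Pi(x,y)^3$. For a good triple, $g_1=g_2$ has at most $D$ solutions in $\F_p$. Summing over $x$ and $y$, we obtain
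\[w_p\leq2D\,\Pr\big(\text{$g_1=g_2=g_3$ has a solution in $\F_p$ but none in $\CC$}\big).\]
By Theorem \ref{thm:null}, each triple satisfies this condition for $\lesssim1$ primes. This proves \eqref{eq:cubes}.

Next we compare $s_p$ with $w_p$. If $\mu$ is a row of $U$, then $\|\mu\|_1\leq1$ and $\|\mu\|_3^3\leq w_p$. H\"older's inequality gives
\[\|\mu U\|_3^3\leq w_p\|\mu\|_{3/2}^3\leq w_p\|\mu\|_1^{3/2}\|\mu\|_3^{3/2}\leq w_p^{3/2},\]
and then $\|\mu U\|_2^2\leq\|\mu U\|_1^{1/2}\|\mu U\|_3^{3/2}\leq w_p^{3/4}$. This bounds the rows of $U^2$. The same argument applies to the columns, with the loss of a bounded power of $D$. By Cauchy--Schwarz, every entry of $U^4$ is $\lesssim w_p^{3/4}$. On the other hand, the entries of
\[\Pi^4-U^4=\sum_{i=0}^3U^i(\Pi-U)\Pi^{3-i}\]
are at most $4D^3\tau\leq\eta/2$. Thus $s_p\geq\eta$ implies $\eta^{4/3}\lesssim w_p$, and the proposition follows from \eqref{eq:cubes}.
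\end{proof}

We can now define the exceptional set in Theorem \ref{thm:gcd}:
\begin{equation}\label{eq:exceptional}
\cE_n:=\{p:s_p>2^{-n/2}\}.
\end{equation}
Proposition \ref{prop:sieve} gives $|\cE_n|\lesssim2^{2n/3}$, so $|\cE_n|\leq2^{3n/4}$. Note that $2\in\cE_n$, because $s_2\geq1/2$.

\section{Common divisors in right orbits}\label{sec:gcd}
In this section we prove Theorem \ref{thm:gcd}. A \emph{root pair} of a polynomial $F$, over $\CC$ or over $\F_p$, is a point $z=(z_1,z_2)$ with $F(z_1)=F(z_2)=0$. The following lemma places the root pairs of many words on one curve of small degree.

\begin{lemma}\label{lem:auxiliary} Let $F_1,\dots,F_M$ be polynomials of the form $g-t$, where $g$ is a word of length at most $5\ell$. Then there is a nonzero $\Psi\in\Z[x,y]$ that lies in each of the ideals $(F_i(x),F_i(y))$ of $\Z[x,y]$ and satisfies
\[\deg\Psi\lesssim M^{1/2}\qquad\text{and}\qquad\log\|\Psi\|\lesssim M^{1/2}.\]
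Here $\|\Psi\|$ is the largest absolute value of a coefficient of $\Psi$.
\end{lemma}
\begin{proof} Let $E=\lceil\sqrt{2M}\rceil D^5$, and seek $\Psi$ of degree less than $E$ in each variable. Since $F_i$ is monic, we can divide by $F_i(x)$ and $F_i(y)$ over $\Z$. The vanishing of all remainders imposes at most $MD^{10}\leq E^2/2$ linear conditions on the $E^2$ coefficients of $\Psi$. The remainder of $x^a$ modulo $F_i(x)$ has coefficients bounded by $(1+\|F_i\|)^a$. By \eqref{eq:size}, the coefficients of the linear system are therefore bounded by some $B$ with $\log B\lesssim E$. Now apply Lemma \ref{lem:siegel}.
\end{proof}

We fix one such $\Psi$ for each tuple $(F_1,\dots,F_M)$. We will apply the lemma to independent random polynomials, together with the elementary inequality
\begin{equation}\label{eq:sample}
1-(1-\pi)^M\geq\tfrac12\min\{1,M\pi\}\qquad\text{for $0\leq\pi\leq1$}.
\end{equation}

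\begin{proof}[(Proof of Theorem \ref{thm:gcd})] Fix $1\leq m<n$. Put $x_i=\gamma_{i,n}(0)$ for $i\leq n$ and $y_i=\gamma_{i,m}(0)$ for $i\leq m$. Note that $x_i$ and $y_i$ are independent of $\theta_1,\dots,\theta_i$. Let $\Omega_p$ be the event
\[y_0\notin\{t,x_0\}\qquad\text{and}\qquad x_0\equiv y_0\equiv t\pmod p.\]
We will prove that
\begin{equation}\label{eq:goal}
\sum_{p\notin\cE_n}\Pr(\Omega_p)\lesssim2^{-n/18}.
\end{equation}
The sum of \eqref{eq:goal} over all $m$ is then also $\lesssim2^{-n/18}$, hence at most $2^{-n/20}$, as required.

\medskip\noindent\textbf{Step 1: small $m$.} Suppose that $m<5\ell$, and condition on $\theta_1,\dots,\theta_{5\ell}$. This determines $y_0-t$, which has $\lesssim1$ prime factors if it is nonzero. For each such prime $p\notin\cE_n$, the event $\Omega_p$ requires $x_{5\ell}$ to be one of the at most $D^5$ roots of $\gamma_{5\ell}-t$ in $\F_p$. Since $n\geq9\ell$, this has probability at most $D^5s_p\lesssim2^{-n/2}$. So \eqref{eq:goal} holds. From now on we assume that $m\geq5\ell$.

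\medskip\noindent\textbf{Step 2: primes with $s_p\leq2^{-4n}$.} Let $M=2^{4n}$, let $F=\gamma_{4\ell}-t$, and let $z=(x_{4\ell},y_{4\ell})$. Given $z$, let $\pi_p(z)$ be the probability that
\begin{equation}\label{eq:hit}
F(z_1)\neq F(z_2)\qquad\text{and}\qquad F(z_1)\equiv F(z_2)\equiv0\pmod p.
\end{equation}
Then $\Pr(\Omega_p)\leq\E[\pi_p(z)]$, and $\pi_p(z)\leq s_p\leq1/M$ for the primes under consideration. Take independent copies $F_1,\dots,F_M$ of $F$, independent of $\gamma$, and let $\Psi$ be given by Lemma \ref{lem:auxiliary}. Let $X$ be the number of primes for which \eqref{eq:hit} holds for at least one $F_i$. By \eqref{eq:sample},
\[\sum_{s_p\leq1/M}\Pr(\Omega_p)\leq\frac2M\,\E[X].\]

Each prime counted by $X$ divides a nonzero integer $F_i(z_1)-F_i(z_2)$. Hence $X=0$ if $z\in\Delta$, and $X\lesssim2^nM$ in all cases, by \eqref{eq:size}. Each such prime also divides $\Psi(z)$, so $X\lesssim2^nM^{1/2}$ if $\Psi(z)\neq0$. Finally, $z$ is the image of $(x_{5\ell},y_{5\ell})$ under the independent random word $\gamma_{4\ell,5\ell}$. We apply Proposition \ref{prop:complex}(3) to the components of $\Psi=0$ other than $\Delta$ and find that
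\[\Pr\big(z\notin\Delta\text{ and }\Psi(z)=0\big)\lesssim M^{1/2}\rho.\]
Altogether,
\begin{equation}\label{eq:large}
\sum_{s_p\leq2^{-4n}}\Pr(\Omega_p)\lesssim2^nM^{-1/2}+2^nM^{1/2}\rho\lesssim2^{-n}.
\end{equation}

The remaining primes outside $\cE_n$ are covered by $O(n)$ sets of the form
\[\cP=\{p:\eta/2<s_p\leq\eta\},\qquad\text{where}\quad2^{-4n}\leq\eta\leq2^{-n/2}.\]
Fix one of these sets. Proposition \ref{prop:sieve} gives $|\cP|\lesssim\eta^{-4/3}$, and in particular $|\cP|\rho\lesssim1$. Split $\Omega_p$ into the part $\Omega_p'$ where $x_{4\ell}\equiv y_{4\ell}\pmod p$ and the complementary part $\Omega_p''$.

\medskip\noindent\textbf{Step 3: the events $\Omega_p'$.} Since $x_{i-1}-y_{i-1}=(x_i-y_i)(x_i+y_i)$ and $y_m=0$, we have
\[x_{4\ell}-y_{4\ell}=(x_m+y_m)\prod_{4\ell<i\leq m}(x_i+y_i).\]
On $\Omega_p'$ the left side is a nonzero multiple of $p$. So $p$ divides a nonzero number $x_i+y_i$ with $4\ell<i\leq m$. This last event does not involve $\gamma_{4\ell}$, and given all later letters, the congruence $\gamma_{4\ell}(x_{4\ell})\equiv t$ has probability at most $\eta$. Therefore
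\begin{equation}\label{eq:merge}
\sum_{p\in\cP}\Pr(\Omega_p')\leq\eta\sum_{4\ell<i\leq m}e_i,\qquad\text{where}\quad e_i=\sum_{p\in\cP}\Pr\big(x_i+y_i\neq0\text{ and }p\mid x_i+y_i\big).
\end{equation}
We claim that $e_i\lesssim\eta^{-8/9}$, and we distinguish three cases.

If $m-i<\ell$ and $n-m<4\ell$, then a nonzero $x_i+y_i$ has $\lesssim1$ prime factors by \eqref{eq:size}. So $e_i\lesssim1$.

If $m-i<\ell$ and $n-m\geq4\ell$, condition on $g=\gamma_{i,m}$. Then $x_i+y_i=g(x_m)+g(0)$ is divisible by $p$ for at most $D$ residue classes of $x_m$, each of which has probability at most $\eta$. So $e_i\leq D\eta|\cP|\lesssim\eta^{-1/3}$.

If $m-i\geq\ell$, we use the word $\gamma_{i,i+\ell}$. For a random word $g$ of length $\ell$, let $Y_g$ be the curve $g(x)+g(y)=0$, and let $q_p$ be the maximum over $w\in\F_p^2$ of the probability that $g(w_1)+g(w_2)=0$. Then $e_i\leq\sum_{p\in\cP}q_p$. Take three independent words $g_1,g_2,g_3$. Their equations have a common solution modulo $p$ with probability at least $q_p^3$. Over $\CC$, we apply Proposition \ref{prop:complex} with $Z$ the line $x+y=0$. By statement (2), the curves $Y_{g_1}$ and $Y_{g_2}$ share a component with probability at most $2D\rho$. Otherwise they meet in at most $D^2$ points, and by statement (3) each of these lies on $Y_{g_3}$ with probability at most $\rho$. So the three curves have a common complex point with probability $\lesssim\rho$. When they have none, Theorem \ref{thm:null} applies. It follows that
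\[\sum_{p\in\cP}q_p^3\lesssim1+|\cP|\rho\lesssim1.\]
By H\"older's inequality, $e_i\lesssim|\cP|^{2/3}\lesssim\eta^{-8/9}$.

This proves the claim, and \eqref{eq:merge} becomes
\begin{equation}\label{eq:early}
\sum_{p\in\cP}\Pr(\Omega_p')\lesssim\eta^{1/9}.
\end{equation}

\medskip\noindent\textbf{Step 4: the events $\Omega_p''$.} The factor $2^n$ in Step 2 came from the height of the point $z$, and here we cannot afford it. We therefore evaluate the auxiliary polynomial at complex root pairs, which have small height.

Put $f=\gamma_{4\ell}-t$, $g=\gamma_{4\ell,5\ell}$, and $F=f\circ g$. Call a root pair $w$ of $F$ \emph{separated} if $g(w_1)\neq g(w_2)$. On $\Omega_p''$, the point $z=(x_{5\ell},y_{5\ell})$ reduces to a separated root pair of $F$ over $\F_p$. For $w\in\F_p^2$, let $\pi_p(w)$ be the probability that $w$ is a root pair of $F$, and let $\pi_p^*(w)\leq\pi_p(w)$ be the probability that it is a separated one. The point $z$ is independent of $F$, and $\Pr(z\equiv w)\leq s_p\leq\eta$. Hence, with $M=\lceil\eta^{-5/3}\rceil$,
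\begin{equation}\label{eq:popular}
\sum_{p\in\cP}\Pr(\Omega_p'')\leq\sum_{p\in\cP}\sum_{w\in\F_p^2}\Pr(z\equiv w)\,\pi_p^*(w)\leq\frac{|\cP|}{M}+\eta\sum_{p\in\cP}\;\sum_{\pi_p(w)>1/M}\pi_p^*(w).
\end{equation}
Take independent copies $F_1,\dots,F_M$ of $F$, independent of $\gamma$, and let $\Psi$ be given by Lemma \ref{lem:auxiliary}. If $\pi_p(w)>1/M$, then $\Psi(w)=0$ with probability at least $1/2$, by \eqref{eq:sample}. So the last double sum in \eqref{eq:popular} is at most $2\E[X]$, where $X$ now counts the pairs $(p,w)$ such that $p\in\cP$ and $w\in\F_p^2$ is a separated root pair of $F$ with $\Psi(w)=0$.

Let $\Sigma$ be the set of separated root pairs of $F$ over $\CC$. It is Galois stable and has at most $D^{10}$ points, whose coordinates are algebraic integers of absolute value at most $R$. Thus
\[B=\prod_{w\in\Sigma}\Psi(w)\]
is an integer, and $\log|B|\lesssim M^{1/2}$ if $B\neq0$. Since $F$ is monic, each separated root pair over $\F_p$ is the reduction of a point of $\Sigma$ modulo a prime above $p$. Consequently every prime occurring in $X$ divides $B$. Each prime occurs with at most $D^{10}$ points $w$. Hence $X\lesssim M^{1/2}$ if $B\neq0$, and $X\lesssim|\cP|$ in all cases.

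If $B=0$, then the image under $g$ of the curve $\Psi=0$ contains one of the at most $D^8$ complex root pairs of $f$ that lie off $\Delta$. Conditioning on $f$ and $\Psi$ and using Proposition \ref{prop:complex}(4), we see that $\Pr(B=0)\lesssim M^{1/2}\rho$. Therefore $\E[X]\lesssim M^{1/2}(1+|\cP|\rho)\lesssim M^{1/2}$, and \eqref{eq:popular} gives
\begin{equation}\label{eq:late}
\sum_{p\in\cP}\Pr(\Omega_p'')\lesssim\eta^{-4/3}M^{-1}+\eta M^{1/2}\lesssim\eta^{1/6}.
\end{equation}

Finally, sum \eqref{eq:early} and \eqref{eq:late} over the $O(n)$ sets $\cP$, recall that $\eta\leq2^{-n/2}$, and add \eqref{eq:large}. This proves \eqref{eq:goal}.
\end{proof}

\section{Primitive divisors: odd valuations}\label{sec:primitive}
We next produce a prime of odd valuation outside the set $\cE_n$ in \eqref{eq:exceptional}. Since $\gamma_k-t$ may be reducible, we do this for each of its factors.

\begin{proposition}\label{prop:odd} Let $0\leq k\leq\ell$, fix $\theta_1,\dots,\theta_k$, and let $h\in\Z[x]$ be a monic nonconstant factor of $\gamma_k-t$. Consider the event that $t$ is noncritical for $\gamma$ and that $h(\gamma_{k,n}(0))$ has even valuation at every prime outside $\cE_n$. Its conditional probability is at most $R\,2^{-n}$. If all letters are positive, it is at most $2^{-n}$.
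\end{proposition}
\begin{proof} Put $g=\gamma_{k,k+\ell}$ and $\xi=\gamma_{k+\ell,n}(0)$, so that $h(\gamma_{k,n}(0))=h(g(\xi))$. We first check that
\begin{equation}\label{eq:xi}
\log_2|\xi|\geq2^{n-3\ell}
\end{equation}
with high probability. By Proposition \ref{prop:complex}(1), we have $|\gamma_{n-\ell,n}(0)|\geq R$ with probability at least $1-2R\rho$. If $|x|\geq R$, then $\frac23|x^2+c|\geq(\frac23|x|)^2$ and $\frac23|x|\geq2$. At least $n-3\ell$ further maps are applied to reach $\xi$, so \eqref{eq:xi} follows. If all letters are positive, then \eqref{eq:xi} always holds, since a word of length $j\geq2$ then takes a value at least $2^{2^{j-2}}$ at $0$.

Condition on a value of $\xi$ satisfying \eqref{eq:xi}. Call a word $g$ of length $\ell$ \emph{bad} if $h\circ g$ is separable and $h(g(\xi))$ is nonzero with even valuation at every prime outside $\cE_n$. The event in the proposition implies that $\gamma_{k,k+\ell}$ is bad. Put $M=|\cE_n|+2$. We claim that the bad words have probability at most $MD^3\rho$.

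We have $\deg h\leq D$ and $\deg(h\circ g)\leq D^2$. So by Proposition \ref{prop:complex}(1), for a given word $g$, a random $h\circ g'$ shares a root with $h\circ g$ with probability at most $D^3\rho$. If the claim fails, we can therefore choose bad words $g_1,\dots,g_M$ one at a time so that the polynomials $h\circ g_i$ are pairwise coprime. The classes of the integers $h(g_i(\xi))$ in $\Q^*/\Q^{*2}$ lie in the subgroup generated by $-1$ and $\cE_n$, which has dimension $M-1$ over $\F_2$. Hence some nonempty product $Q$ of the $h\circ g_i$ takes a square value at $\xi$.

The polynomial $Q$ is monic and separable of even degree at most $MD^2$, and its roots lie in $|z|\leq R$. Lemma \ref{lem:runge} gives $\log|\xi|\lesssim M\lesssim2^{3n/4}$. Together with \eqref{eq:xi}, this says that $2^{n/4}\lesssim1$, which is false by our choice of $A$. This proves the claim. The proposition follows because $\rho\leq2^{-50n}$.
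\end{proof}

\begin{corollary}\label{cor:factors} For almost every $\gamma$ the following holds. Let $t\in\Z$ be noncritical, let $k\geq0$, and let $h\in\Z[x]$ be a monic nonconstant factor of $\gamma_k-t$. Then for all sufficiently large $n$ with $\gamma_n(0)\notin\{\gamma_1(0),\dots,\gamma_{n-1}(0)\}$, there is an odd prime $p$ such that $v_p(h(\gamma_{k,n}(0)))$ is odd and $p\nmid\gamma_m(0)-t$ for all $1\leq m<n$.
\end{corollary}
\begin{proof} There are countably many choices of $t$, $k$, $\theta_1,\dots,\theta_k$ and $h$, so we may fix them. The failure probabilities in Theorem \ref{thm:gcd} and Proposition \ref{prop:odd} are summable in $n$. By the Borel--Cantelli lemma, almost surely neither failure occurs once $n$ is large. For such $n$, the integer $h(\gamma_{k,n}(0))$ has odd valuation at some prime $p\notin\cE_n$. This prime is odd and divides $\gamma_n(0)-t$. For $1\leq m<n$ we have $\gamma_m(0)\notin\{t,\gamma_n(0)\}$, so Theorem \ref{thm:gcd} shows that $p\nmid\gamma_m(0)-t$.
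\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:primitive})] Take $k=0$ and $h=x-t$ in Corollary \ref{cor:factors}.
\end{proof}

\section{Galois groups generated by random quadratic polynomials}\label{sec:Galois}
Let $t$ be noncritical for $\gamma$. We begin with three standard facts. First, the automorphism group of the first $n$ levels of the tree has order $2^{2^n-1}$, so
\begin{equation}\label{eq:index}
[\Aut(T_\gamma(t)):G_\gamma(t)]=\prod_{n\geq1}\frac{2^{2^{n-1}}}{[K_n:K_{n-1}]}.
\end{equation}
Second, \cite[Proposition 6.2]{Hindes}, applied with $\theta_1-t$ in place of $\theta_1$, gives
\begin{equation}\label{eq:disc}
\disc(\gamma_n-t)=\pm\,2^{2^n}\,(\gamma_n(0)-t)\,\disc(\gamma_{n-1}-t)^2.
\end{equation}
Third, $K_n$ is generated over $K_{n-1}$ by the square roots of the $2^{n-1}$ numbers $\alpha-c_n$, where $\alpha$ runs over the roots of $\gamma_{n-1}-t$. By Kummer theory, $K_n/K_{n-1}$ is maximal exactly when these numbers are independent modulo squares in $K_{n-1}$. Their product is
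\begin{equation}\label{eq:product}
\prod_\alpha(\alpha-c_n)=\gamma_n(0)-t\qquad\text{for $n\geq2$}.
\end{equation}

The next lemma is a version of the maximality tests in \cite{Stoll}, \cite{Jones} and \cite[Theorem 6.8]{Hindes} that allows reducible iterates.

\begin{lemma}\label{lem:maximal} Suppose that for each monic irreducible factor $H$ of $\gamma_{n-1}-t$ over $\Q$ there is an odd prime $p$ such that $v_p(H(c_n))$ is odd and $p\nmid\gamma_m(0)-t$ for all $1\leq m<n$. Then $K_n/K_{n-1}$ is maximal.
\end{lemma}
\begin{proof} Fix $H$ and $p$, and let $\mathfrak p$ be a prime of $K_{n-1}$ above $p$. By \eqref{eq:disc}, $p$ does not divide $\disc(\gamma_{n-1}-t)$. So $\mathfrak p$ is unramified, and the roots of $\gamma_{n-1}-t$ are distinct modulo $\mathfrak p$. In particular, at most one of them is congruent to $c_n$. Since $v_{\mathfrak p}(H(c_n))$ is odd, there is a root $\alpha$ of $H$ for which $v_{\mathfrak p}(\alpha-c_n)$ is odd, while $v_{\mathfrak p}(\beta-c_n)=0$ for every other root $\beta$ of $\gamma_{n-1}-t$. The Galois group is transitive on the roots of $H$, and $H$ was arbitrary. So every root of $\gamma_{n-1}-t$ has such a prime, and the numbers $\alpha-c_n$ are independent modulo squares.
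\end{proof}

To apply the lemma, we need the factorization of $\gamma_n-t$ to stabilize. We adapt the valuation argument that Jones and Levy \cite{JonesLevy} use for a single map.

\begin{lemma}\label{lem:stable} Suppose that $\|\nu\|\leq1/N_0$ and let $t\in\Z$. Then almost surely the number of irreducible factors of $\gamma_n-t$ over $\Q$ is bounded as $n\to\infty$.
\end{lemma}
\begin{proof} If $u\in\Z_2$ and $\gamma_n(u)\equiv t\pmod2$, then $\gamma_n(x)-t\equiv(x-u)^{2^n}\pmod2$. Every monic nonconstant factor of $\gamma_n-t$ is then even at $u$. So the number of irreducible factors is at most $v_2(\gamma_n(u)-t)$.

Fix $j\geq\ell(\lambda)$ and $e\in\{0,1\}$. Each element of $S$ permutes the two residue classes of $\Z_2$ and at least halves distances within each class. Hence the compact sets $\gamma_{j,n}(\Z_2)\cap(e+2\Z_2)$ decrease to a single point $\zeta_e$ as $n\to\infty$. The points $\zeta_0$ and $\zeta_1$ are independent of $\gamma_j$.

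For one value of $e$ we have $\gamma_j(\zeta_e)\equiv t\pmod2$. For every $n\geq j$ we can write $\gamma_j(\zeta_e)=\gamma_n(u)$ with $u\in\Z_2$, so $\gamma_n-t$ has at most $v_2(\gamma_j(\zeta_e)-t)$ irreducible factors. Thus the number of factors is bounded unless $t\in\{\gamma_j(\zeta_0),\gamma_j(\zeta_1)\}$. Conditioning on $\zeta_e$, embedding $\Q(\zeta_e)$ in $\CC$, and applying Proposition \ref{prop:complex}(1), we see that this exception has probability at most $2\lambda^{-j}$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})] Let $\gamma$ satisfy the conclusions of Corollary \ref{cor:factors} and Lemma \ref{lem:stable} for all $t\in\Z$, and let $t$ be noncritical. The number of irreducible factors of $\gamma_n-t$ is nondecreasing in $n$, so it is constant from some index $k$ on. For $n>k$, the monic irreducible factors of $\gamma_{n-1}-t$ are therefore the polynomials $H=h\circ\gamma_{k,n-1}$, where $h$ runs over those of $\gamma_k-t$. Moreover, $H(c_n)=h(\gamma_{k,n}(0))$. By Corollary \ref{cor:factors} and Lemma \ref{lem:maximal}, the extension $K_n/K_{n-1}$ is maximal for all large $n$ with $\gamma_n(0)\notin\{\gamma_1(0),\dots,\gamma_{n-1}(0)\}$.

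Conversely, suppose that $\gamma_n(0)=\gamma_m(0)$ with $2\leq m<n$. By \eqref{eq:product} at level $m$, the number $\gamma_n(0)-t$ is a square in $K_m\subseteq K_{n-1}$. By \eqref{eq:product} at level $n$, the extension $K_n/K_{n-1}$ is then not maximal. At most one index $n$ satisfies $\gamma_n(0)=\gamma_1(0)$ without also having such an $m$. This proves the equivalence in (1). Proposition \ref{prop:complex}(1) shows that $\Pr(|\gamma_n(0)|\leq B)\to0$ for each $B$. So the sequence $\gamma_n(0)$ is almost surely unbounded, which gives the last assertion of (1).

Statement (2) follows from (1) and \eqref{eq:index}. For (3), choose a sequence $\gamma'$ and indices $0\leq a<b$ with $\gamma'_a(0)=\gamma'_b(0)$. Almost surely there are infinitely many $j$ for which $\theta_{j+1},\dots,\theta_{j+b}$ are the first $b$ terms of $\gamma'$. For these $j$ we have $\gamma_{j+a}(0)=\gamma_{j+b}(0)$. By the previous paragraph, infinitely many extensions fail to be maximal, and the index \eqref{eq:index} is infinite.
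\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:applications})] Hindes, Jacobs and Ye \cite{HJY} prove that if $S$ contains two irreducible polynomials, then there is a word $f$ such that $f\circ g$ is irreducible over $\Q$ for every word $g$. So with positive probability all the $\gamma_n$ are irreducible, in which case $0$ is noncritical. Statement (1) now follows from Theorem \ref{thm:main}(1).

For (2), fix $n$. With finitely many exceptions, the primes in question divide $\gamma_m(a)$ for some $m\geq n$, and then $\gamma_n$ has a root modulo $p$. By the Chebotarev density theorem, their upper density is at most $[\Aut(T_\gamma(0)):G_\gamma(0)]\cdot f_n$, where $f_n$ is the proportion of automorphisms of the binary tree of height $n$ that fix a leaf. We have $f_0=1$ and $f_n=f_{n-1}-f_{n-1}^2/2$, so $f_n\to0$. The index is almost surely finite by Theorem \ref{thm:main}(2).
\end{proof}

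It remains to prove Theorem \ref{thm:surjective}. Our estimates handle the high levels. For the low levels we vary the single letter $c_1$ and use Heath-Brown's square sieve \cite{HeathBrown}.

\begin{proof}[(Proof of Theorem \ref{thm:surjective})] Take $t=0$, $R=N$, and $r=\lfloor\frac1{10}\log_2N\rfloor$. We may assume that $N$ is large, so that $N\geq N_0$ and $r\geq C_0\log\log N$. The set $S$ is collision free by Example \ref{eg:collision}.

We first treat the levels up to $r$. The automorphism group of the binary tree of height $r$ is a $2$-group whose quadratic characters are generated by the signs of its actions on levels $1,\dots,r$; see \cite[\S1]{Stoll}. Every proper subgroup lies in the kernel of a nontrivial quadratic character. So $\Gal(K_r/\Q)$ is the full group unless some nonempty product of $\disc(\gamma_1),\dots,\disc(\gamma_r)$ is a square. By \eqref{eq:disc} and positivity, this can happen only if $\prod_{j\in I}\gamma_j(0)$ is a square for some nonempty $I\subseteq\{1,\dots,r\}$.

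Fix $I$ and condition on $c_2,\dots,c_r$. The integers $y_j=\gamma_{1,j}(0)$ satisfy $0=y_1<y_2<\dots<y_r$, and the product in question is $Q(c_1)$, where
\[Q(u)=\prod_{j\in I}(u+y_j^2).\]
Put $X=N^{1/3}$, and let $\cQ$ be the set of primes in $[X,2X]$ that divide none of the differences $y_j^2-y_i^2$ with $i<j$. By \eqref{eq:size}, only $O(r^22^r)$ primes in this interval are excluded, so $|\cQ|\gg X/\log X$. Likewise, for $1\leq u\leq N$, the positive integer $Q(u)$ has $O(r2^r)$ prime factors in $\cQ$. Hence, if $Q(u)$ is a square, the Legendre symbols satisfy
\[\sum_{q\in\cQ}\Big(\frac{Q(u)}q\Big)\geq\frac{|\cQ|}2.\]
For $q\in\cQ$ the polynomial $Q$ is separable modulo $q$, so Weil's bound gives $\big|\sum_{u\bmod q}\big(\frac{Q(u)}q\big)\big|\leq r\sqrt q$. For distinct $q,q'\in\cQ$, we cut $[1,N]$ into complete periods modulo $qq'$ and a remainder, and obtain
\[\bigg|\sum_{u=1}^N\Big(\frac{Q(u)}{qq'}\Big)\bigg|\leq\frac{Nr^2}X+4X^2.\]
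Taking the second moment of the sum over $\cQ$, we conclude that $Q(c_1)$ is a square with probability
\[O\Big(\frac1{|\cQ|}+\frac{r^2}X+\frac{X^2}N\Big)=O\big(N^{-1/3}\log^2N\big).\]
There are at most $N^{1/10}$ sets $I$. So the first $r$ extensions are all maximal with probability $1-O(N^{-1/5})$.

For the higher levels, apply Theorem \ref{thm:gcd}, together with Proposition \ref{prop:odd} for $k=0$ and $h=x$. Outside an event of probability at most
\[\sum_{n>r}\big(2^{-n/20}+2^{-n}\big)=O(N^{-1/200}),\]
each $\gamma_n(0)$ with $n>r$ has odd valuation at an odd prime that divides none of $\gamma_1(0),\dots,\gamma_{n-1}(0)$. If the first $n-1$ extensions are maximal, then $\gamma_{n-1}$ is irreducible, and Lemma \ref{lem:maximal} shows that $K_n/K_{n-1}$ is maximal as well. By induction, all of the extensions are maximal with probability $1-O(N^{-1/200})$.
\end{proof}

\end{document}
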